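\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ls}{\lesssim}
\newcommand{\rd}{\partial}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\eL}{\varepsilon_L}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hp}{\hat\psi}

\begin{document}
\title{Sharp decay rates for the Klein--Gordon equation\\ on a subextremal Reissner--Nordstr\"om black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of $\Box_g\phi=m^2\phi$ with smooth compactly supported data on a subextremal Reissner--Nordstr\"om exterior. In spatially compact regions, Shlapentokh-Rothman and Van de Moortel proved decay at the rate $t^{-5/6+1/23}$, and at the rate $t^{-5/6+\epsilon}$ under the Exponent Pair Conjecture. We prove unconditionally that the rate $t^{-5/6}$ holds with no loss in mean square over $[t,2t]$, and that it fails pointwise for generic data. We also lower the pointwise loss from $1/23$ to less than $5/128$.

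In the whole exterior, we prove pointwise decay at the rate $t^{-1/2+o(1)}$ and show that the exponent is optimal. The change from $5/6$ to $1/2$ takes place between $r=(\log t)^{2/3}$ and $r=(\log t)^2$, and we find the exact mean-square exponent throughout this range.
\end{abstract}

\section{Introduction}

This paper concerns the late-time behavior of massive scalar fields outside a Schwarzschild or subextremal Reissner--Nordstr\"om black hole:
\begin{equation}\label{KG}
\Box_g\phi=m^2\phi,\qquad g=-D\,dt^2+D^{-1}dr^2+r^2g_{\mathbb S^2},\qquad D=1-\frac{2M}r+\frac{\mathbf e^2}{r^2}.
\end{equation}
Here $m>0$, $|\mathbf e|<M$ and $r\ge r_+=M+\sqrt{M^2-\mathbf e^2}$. We use a horizon-penetrating time $t^*$, equal to $t$ for large $r$. Fix $R_0>r_+$, and let $\mathcal X$ be the Fr\'echet space of real smooth data $(\phi_0,\phi_1)$ on $\{t^*=0\}$ supported in $\{r_+\le r\le R_0\}$. We write $\|\phi\|_N=\|\phi_0\|_{H^N}+\|\phi_1\|_{H^{N-1}}$. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\mathcal X$. Constants may always depend on $M,\mathbf e,m,R_0$.

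\paragraph{Previous decay results}
Pasqualotto, Shlapentokh-Rothman and Van de Moortel \cite{PSV} showed that a solution supported on one spherical harmonic has an oscillating $(t^*)^{-5/6}$ tail, as predicted in \cite{KT}. The sum over harmonics is harder to control, because massive particles can be stably trapped. The best result we know for general solutions is the following.

\begin{thm}[Shlapentokh-Rothman--Van de Moortel \cite{SV}]\label{old}
For $N$ large, every $R>r_+$ and $t^*\ge1$,
\begin{equation}\label{pw}
\sup_{r\le R,\ \mathbb S^2}|\phi|(t^*,\cdot)\ls_{R,\delta}(t^*)^{-\frac56+\delta}\|\phi\|_N
\end{equation}
holds with $\delta=\frac1{23}$. Under the Exponent Pair Conjecture it holds for every $\delta>0$.
\end{thm}

This leaves three questions. Can the exponent $\frac56$ be reached without a conjecture from Number Theory? Is some loss in \eqref{pw} necessary? And what is the rate when $r$ is unrestricted? The last question is deferred to future work in \cite[Remark 1.1]{SV}, where a polynomial rate is announced but no exponent is given.

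\paragraph{Decay in compact regions}
We measure the size of $\phi$ at times comparable to $T$ by
\[
\MM(T,R)=\Big(\frac1T\int_T^{2T}\sup_{r\le R,\ \mathbb S^2}|\phi|^2(t^*,\cdot)\,dt^*\Big)^{1/2}.
\]
All our results are unconditional.

\begin{thm}[Compact regions]\label{A}
There is $N$ such that the following hold for data in $\mathcal X$ and $R>r_+$.
\begin{enumerate}[I.]
\item (The exact rate in mean square) For $T\ge1$ we have $\MM(T,R)\ls_R T^{-5/6}\|\phi\|_N$. For generic data, $\liminf_{T\to\infty}T^{5/6}\MM(T,R)>0$.
\item (Pointwise failure of that rate) For generic data and every $r\ge r_+$,
\[
\limsup_{t^*\to\infty}\ (t^*)^{5/6}\sup_{\mathbb S^2}|\phi|(t^*,r,\cdot)=+\infty .
\]
\item (A smaller pointwise loss) Estimate \eqref{pw} holds for every $\delta>\delta_0:=\frac{159251}{4077564}$. Here $\delta_0<\frac5{128}<\frac1{25}$.
\end{enumerate}
The upper bounds also hold for derivatives of $\phi$ of any order, with a larger $N$.
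\end{thm}

\begin{rmk}
By Statement I, the times $t^*\in[T,2T]$ at which $\sup_{r\le R}|\phi|>\lambda T^{-5/6}\|\phi\|_N$ have measure $O_R(\lambda^{-2}T)$. Thus the conditional bound of Theorem~\ref{old} is true outside a set of times of relative measure $O(T^{-2\delta})$. We do not prove it at \emph{all} times, and that problem remains open. The gain in Statement III comes from exponent pairs of Trudgian and Yang \cite{TY}. No other statement uses exponent pairs.
\end{rmk}

\paragraph{Decay in the whole exterior}
Without a restriction on $r$, the decay is much slower, and we find the pointwise exponent exactly.

\begin{thm}[Unbounded regions]\label{B}
There is $N$ such that the following hold for data in $\mathcal X$.
\begin{enumerate}[I.]
\item (Uniform decay) For $t^*\ge20$,
\[
\sup_{r\ge r_+,\ \mathbb S^2}|\phi|(t^*,\cdot)\le (t^*)^{-\frac12}\exp\Big(\frac{C\log t^*}{\log\log t^*}\Big)\|\phi\|_N.
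\]
\item (Dependence on the radius) For $\frac12<\alpha\le\frac56$, $R\ge2+r_+$ and $T\ge1$,
\[
\MM(T,R)\le\exp\big(C_\alpha R^{\frac1{4-4\alpha}}\big)\,T^{-\alpha}\|\phi\|_N.
\]
\item (Optimality) For generic data and every $a>0$,
\begin{equation}\label{profile}
\limsup_{T\to\infty}\frac{\log\MM\big(T,(\log T)^a\big)}{\log T}=
\begin{cases}-\frac56,&a\le\frac23,\\ -1+\frac a4,&\frac23\le a\le2,\\ -\frac12,&a\ge2.\end{cases}
\end{equation}
In particular, the exponent $\frac12$ in Statement I cannot be increased.
\end{enumerate}
\end{thm}

\subsection{Related works}

\paragraph{Stable trapping}
On Kerr--AdS black holes, stable trapping forces logarithmic decay \cite{HS}. For \eqref{KG}, even slower decay was proposed in \cite{EGS}, and logarithmic lower bounds for polynomially decaying data are given in \cite{SV}. Theorem~\ref{B} measures the effect of trapping on compactly supported data. The long-lived, hydrogen-like modes behind it are classical in physics \cite{Det}. For the Proca equation, the preprint \cite{Gun} treats such modes and obtains logarithmic decay of the full field in compact regions.

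\paragraph{Lattice point problems}
Statements I and II of Theorem~\ref{A} are modeled on the Gauss circle problem. There the error has the conjectured size in mean square (Cram\'er \cite{Cra}), although the normalized error is unbounded. Our proof of unboundedness borrows Ingham's use of Kronecker's theorem \cite{Ing}.

\subsection{Summary of the proof}

At angular momentum $L$, the potential has a well at $r\gtrsim L^2$. A barrier with transmission probability $\tau_L=e^{-4L\log L+O(L)}$ separates the well from the black hole. This scale was found in \cite{SV}. We also take from \cite{PSV,SV} the use of Green's formula and of the flux through the horizon, and the idea of comparing $t^*$ with $e^{L\log L}$.

\paragraph{Large angular momenta}
If $\tau_Lt^*\le1$, we only use the smallness of what enters the well. The other modes have $L\ls\log t^*/\log\log t^*$, so losses of size $e^{O(L)}$ are harmless for them.

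\paragraph{An exact formula near $\om=m$}
We continue the radial equation to negative $r$, where the Coulomb term is repulsive. This gives an exact formula for the reflection coefficient, which replaces the turning point analysis of \cite{SV}. Continuation in $r$ is familiar from monodromy methods \cite{MN,CLMR}, and the formula has the shape known from quantum defect theory \cite{Sea}. Since its coefficients are holomorphic in $\om$, we can take residues. Schematically,
\[
\phi_L\approx r^L\tau_L\sum_n n^{-3}e^{-i\om_nt^*},\qquad m-\Re\om_n\approx n^{-2},\qquad -\Im\om_n\approx\tau_Ln^{-3}.
\]
This sum is Poisson dual to the one in \cite{SV}. Its terms are almost orthogonal on $[T,2T]$, so its mean size is $r^L\tau_L^{1/6}T^{-5/6}$, which is summable in $L$. At rare times it is as large as $r^L\tau_L^{-1/3}(t^*)^{-5/6}$.

\paragraph{The well}
A wave of amplitude $\tau_L^{1/2}$ enters the well and stays for a time $\tau_L^{-1}$. This explains the rate $(t^*)^{-1/2}$. For the upper bound, we express the trapped energy as the flux that has yet to fall into the black hole.

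\subsection{Outline of the paper}
Section~\ref{s2} sets up Green's formula. Section~\ref{s3} treats the frequencies that are not trapped in the well, and Section~\ref{s4} those close to $m$. We invert the Fourier transform in Section~\ref{s5} and prove the theorems in Section~\ref{s6}. Appendix~\ref{app} concerns exponent pairs. The proofs do not rely on the estimates of \cite{SV}.

\section{Preliminaries}\label{s2}

\paragraph{Coordinates and conventions}
Let $ds=dr/D$ and $\kappa_+=\frac12D_r(r_+)>0$. For functions of $(\om,s)$, a prime denotes $\rd_s$ and a dot denotes $\rd_\om$. We take $t^*=t+p(s)$, where $p-s$ is smooth in $r$ up to $r_+$, $p=0$ for large $r$, and the level sets of $t^*$ are spacelike up to the horizon. We put $s=0$ at a radius $r\ge2$ so large that, for $s\ge0$, we have $p=0$, and $\phi=0$ when $0\le t^*\le1$. Set
\[
\La=L+2,\qquad \eL=\La^{-4\La},\qquad E=\om^2-m^2 .
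\]
Constants are independent of $L$ unless we say otherwise. The notation $X=e^{O(\La)}Y$ is a two-sided bound, and $\Pi$ denotes a quantity bounded by $(\La+|\om|)^C$. We write $h^\sharp(\om)=\overline{h(\bar\om)}$ and $W(u,v)=u'v-uv'$.

\paragraph{The reduced equation}
Expand $r\phi=\sum\psi_{L\mu}Y_{L\mu}$ in real orthonormal spherical harmonics, and note that $\sum_\mu|Y_{L\mu}|\ls\La$. Each $\psi=\psi_{L\mu}$ solves
\[
(\rd_t^2+H)\psi=0,\qquad H=-\rd_s^2+V,\qquad V=D\Big(m^2+\frac{L(L+1)}{r^2}+\frac{D_r}r\Big)>0 .
\]
Let $\chi(t^*)$ be smooth, equal to $0$ for $t^*\le0$ and to $1$ for $t^*\ge1$. Then $F=(\rd_t^2+H)(\chi\psi)$ is $D$ times a smooth function supported in $\{0\le t^*\le1,\ s\le0\}$. Put $f(\om,s)=\int e^{i\om t}F\,dt$ and normalize $\|\phi\|_N=1$. For any given $j$ and for $N$ large enough, finite-time energy estimates give
\begin{equation}\label{f}
|f|+|\dot f|\ls(\La+|\om|)^{-j}e^{\kappa_+s}\mathbf 1_{s\le0},\qquad|\Im\om|\le\kappa_+/2 .
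\end{equation}

\paragraph{Jost solutions and Green's formula}
The radial equation is
\begin{equation}\label{ode}
u''=(V-\om^2)u .
\end{equation}
In terms of $w=D^{1/2}u$ it reads
\begin{equation}\label{Q}
w_{rr}+Qw=0,\qquad Q=\frac{\om^2+(M^2-\mathbf e^2)r^{-4}}{D^2}-\frac{m^2+L(L+1)r^{-2}}D=-\kappa^2+\frac{2\kappa k}r+O_{L,\om}(r^{-2}),
\end{equation}
where
\[
\kappa=\sqrt{m^2-\om^2},\qquad k=M(2\om^2-m^2)/\kappa .
\]
We choose $\Re\kappa>0$ for $\Im\om>0$ and extend by continuity. The function $Q$ is holomorphic at $r=\infty$. Hence, by \cite[Chapter 7, \S2]{Olver}, for $\kappa\ne0$ there is a unique solution with
\begin{equation}\label{olver}
w\sim e^{-\kappa r}r^k\quad\text{as }r\to\infty\text{ in every closed subsector of }|\arg(\kappa r)|<3\pi/2 .
\end{equation}
Let $u_I$ be any nonzero multiple of $D^{-1/2}w$. Let $u_H$ be the solution with $u_H\sim e^{-i\om s}$ as $s\to-\infty$. Put $z_H=u_H'/u_H$ and $z_I=u_I'/u_I$. With $s_<=\min(s,s')$ and $s_>=\max(s,s')$, the kernel of $(H-\om^2)^{-1}$ is
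\[
G(\om;s,s')=\frac{u_H(s_<)u_I(s_>)}{W(u_H,u_I)}=\frac{u_H(s_<)}{u_H(s_>)}\,\frac1{(z_H-z_I)(s_>)} .
\]
For real $\om$ the flux $\Im(\bar uu')$ is constant, so
\begin{equation}\label{flux}
\Im(\bar u_Hu_H')=-\om,\qquad\text{and hence}\qquad|u_H||u_H'|\ge|\om| .
\end{equation}
Moreover, $\Im(\bar u_Iu_I')\ge0$ when $\Re\om>0$ and $\Im\om\ge0$. It follows that $G$ stays locally bounded as $\om$ approaches $(0,\infty)$ from above, even at $\om=m$. The Wronskian does not vanish at $\om=0$ either, because $V>0$. Letting $\Im\om\to0$ in the Laplace transform of $\chi\psi$ gives, as in \cite[Section 4]{PSV},
\begin{equation}\label{green}
\psi=\frac1\pi\Re\,\psi[1]\quad(t^*\ge1),\qquad \psi[\varphi]:=\int_0^\infty e^{-i\om t^*}\varphi(\om)\hp\,d\om,\qquad\hp=e^{i\om p(s)}\int G(\om;s,s')f(\om,s')\,ds'.
\end{equation}
From now on we write $t$ for $t^*$.

For $\om>0$, $\om\ne m$, define the reflection coefficient $\RR$ by $u_I\propto u_H^\sharp+\RR u_H$. The signs of the fluxes give
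\begin{equation}\label{R}
G=\frac i{2\om}u_H(s_<)\,(u_H^\sharp+\RR u_H)(s_>),\qquad|\RR|\le1 .
\end{equation}

\paragraph{The potential}
We fix, in this order, large constants $A_0,A_1$, a small constant $c_B$ and a large integer $L_0$. Set
\[
d_L=\min(A_0\La^{-2},m^2/4),\qquad\WW=\{\om>0:|E|\le2d_L\},\qquad r_I=A_1\La^2,\qquad r_B=c_B\La^2 .
\]
Let $s_I,s_B$ be the corresponding values of $s$. We use $s_B$ only for $L\ge L_0$.

\begin{lemma}\label{pot}
\begin{enumerate}[(a)]
\item For $s\le0$ we have $V\approx\La^2e^{2\kappa_+s}$. For $s\ge0$ we have $V\gtrsim1$, $V\ge m^2-\frac12A_0\La^{-2}$ and $-2Mm^2/r\le V-m^2\le\La^2/r^2+C/r$.
\item For $s\ge s_I$, the function $m^2-V$ is decreasing, comparable to $1/r$, and at most $d_L/2$.
\item If $L\ge L_0$, then $V>m^2+2d_L$ on $[0,s_B]$. The only critical points of $V$ are a maximum followed by a minimum.
\end{enumerate}
\end{lemma}
\begin{proof}
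All claims but the last follow directly from the formula for $V$. In the variable $x=1/r$, the function $\rd_xV/(L(L+1))$ tends to $2x(1-3Mx+2\mathbf e^2x^2)$ in $C^1[0,1/r_+]$. The limit has two zeros in this interval, both simple. So $V$ has at most two critical points for large $L$. It has at least two, since it starts from $0$, exceeds $m^2$, and tends to $m^2$ from below.
\end{proof}

\paragraph{The solution at the horizon}
We often use Gr\"onwall's inequality in the following form. If $|V-\om^2|\le y^2$ on an interval, with $y>0$, then for solutions of \eqref{ode}
\begin{equation}\label{gron}
y|u|+|u'|\ \text{ changes by a factor at most }\ \exp\int\big(y+|y'|/y\big)\,ds .
\end{equation}

\begin{lemma}\label{uH}
Let $|\Im\om|\le\kappa_+/4$ and $s_H=-\kappa_+^{-1}\log\La-C_0$, with $C_0$ large. Then $u_H$ is holomorphic in $\om$, and:
\begin{enumerate}[(a)]
\item For $s\le s_H$, the function $g=e^{i\om s}u_H$ satisfies $|g-1|\le\frac12$ and $|g'|+|\dot g|+|\dot g'|\ls1$.
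\item For $|\om|\le2m$ and all $s$, the functions $e^{i\om p}u_H$, $e^{i\om p}u_H'$ and their $\om$-derivatives are bounded by
\begin{equation}\label{up}
e^{C(\La+\sqrt r+|E|^{1/2}r)}r^\La .
\end{equation}
For $s\ge0$, this also bounds any solution with $|u(0)|+|u'(0)|\ls1$.
\item If $L\ge L_0$, $\om\in\WW$ and $0\le s\le s_B$, then $|u_H|=e^{O(\La)}r^\La$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the undifferentiated bounds for $|\Im\om|\le\kappa_+/2$, and with $3m$ in place of $2m$. The bounds on $\om$-derivatives then follow from Cauchy's estimate on discs of radius $c/r$.

Part (a) follows by iterating
\[
g(s)=1+\int_{-\infty}^s\frac{e^{2i\om(s-s')}-1}{2i\om}\,V(s')g(s')\,ds',
\]
since the fraction is bounded by $(s-s')e^{\kappa_+(s-s')}$ and its $s$-derivative by $e^{\kappa_+(s-s')}$. For (b), apply \eqref{gron} with $y=C\La e^{\kappa_+s}$ on $[s_H,0]$, and with $y=\La/r+Cr^{-1/2}+|E|^{1/2}$ on $[0,\infty)$, where $ds=(1+O(1/r))dr$.

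In (c) only the lower bound remains. For bounded $r$ it follows from (b) and \eqref{flux}. For a large constant $C'$, let $s_0=s(4C')$ and
\[
y=\frac Lr\Big(1-\frac{C'}r-\frac{C'r}{L^2}\Big).
\]
On $[s_0,s_B]$ the bracket lies in $[0,1]$ if $c_B$ is small. Therefore
\[
y^2+|y'|\le\frac{L(L+1)}{r^2}-\frac{C'(L^2-2L)}{r^3}-\frac{C'}r\le V-\om^2 .
\]
Given $s_1\in[s_0+1,s_B]$, let $v$ solve \eqref{ode} with $v(s_1)=0$ and $v'(s_1)=-1$. By convexity, $v(s)\ge s_1-s$ on $[s_0,s_1]$. The function $\zeta=-v'/v$ satisfies $(\zeta-y)'\le(\zeta+y)(\zeta-y)$ and tends to $+\infty$ at $s_1$. So $\zeta\ge y$ on $[s_0,s_1)$, and $v(s_0)\ge\exp\int_{s_0}^{s_1-1}y\,ds\ge e^{-C\La}r(s_1)^\La$. Since $v$ is real, \eqref{flux} gives
\[
|u_H(s_1)|=|W(u_H,v)|\ge\big(v\,|u_H|\,|\Im z_H|\big)(s_0)=\frac{\om\,v(s_0)}{|u_H(s_0)|}\ge e^{-C\La}r(s_1)^\La.\qedhere
\]
\end{proof}

\section{The non-resonant frequencies}\label{s3}

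Call $\om\ge0$ \emph{non-resonant} if $E>0$ or $E\le-d_L$. For $L\ge L_0$ and $\om\in\WW$, let $G_B$ be the Green's function on $(-\infty,s_B]$ obtained by replacing $u_I$ with a real solution vanishing at $s_B$. Define $\hp_B$ by \eqref{green} with $G_B$ in place of $G$, and set $\hp_B=0$ for $s>s_B$. The goal of this section is the following estimate.

\begin{prop}\label{nonres}
For $j=0,1$, all $s$ and non-resonant $\om$, we have $|\rd_\om^j\hp|\ls(\La+\om)^{-4}r^{\frac14+\frac{3j}2}$. For $L\ge L_0$ and $\om\in\WW$, we have $|\rd_\om^j\hp_B|\ls\La^{-4}$.
\end{prop}

Let $\chi_L$ be a fixed smooth function of $E/d_L$, equal to $1$ for $|E|\le d_L$ and supported in $\WW$. Put $\chi_L^<=\chi_L\mathbf 1_{\om<m}$. Proposition~\ref{nonres} and an integration by parts give
\begin{equation}\label{easy}
|\psi[1-\chi_L]|+|\psi[1-\chi_L^<]|\ls\La^{-3}\min\big(r^{1/4},r^{7/4}t^{-1}\big)\le\La^{-3}r\,t^{-1/2}.
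\end{equation}

\subsection{Solutions along a complex ray}

\begin{lemma}\label{ray}
Let $\Re\om>0$ and $E\ne0$. Assume that either
\begin{enumerate}[(i)]
\item $|\arg E|<\pi/8$ and $\rho\ge r_I$, or
\item $|\arg(-E)|<\pi/8$, $\rho=r_I$ and $|E|<Mm^2/(5\rho)$.
\end{enumerate}
Then \eqref{Q} has a unique solution with $w(\rho)=1$ that tends to $0$ along the ray $r=\rho+xe^{3\pi i/4}$, $x\ge0$. The number $Z=w_r(\rho)$ is holomorphic in $\om$, and
\[
Z=i\big(E+2Mm^2/\rho\big)^{1/2}\big(1+O(A_1^{-1/2})\big),\qquad|\dot Z|\ls|\om|\rho^{1/2}.
\]
\end{lemma}
\begin{proof}
On the ray, $|r|\approx\rho+x$ and $0\le\arg r<3\pi/4$. Let $Q_0=E+2Mm^2/r$. Its two terms make an angle at most $7\pi/8$, except in case (ii) with $\arg r\le\pi/4$. In that case $|r|\le\rho$, and the second term is at least ten times larger than the first. Thus in all cases $|Q_0|\approx|E|+|r|^{-1}$ and $\arg Q_0\in[-9\pi/8,\pi/8]$.

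By \eqref{Q}, $|Q-Q_0|\ls A_1^{-1}|Q_0|$ and $|Q_r|\ls|Q_0|/|r|$. Hence $P=e^{i\pi/4}Q^{1/2}$ satisfies
\[
|\arg P|\le3\pi/8,\qquad|P|\gtrsim(\rho+x)^{-1/2},\qquad|P_x|\ls\rho^{-1/2}|P|^2 .
\]
The equation becomes $w_{xx}=P^2w$. It is solved by $w_x/w=-P(1+\zeta)$ if
\[
\zeta(x)=-\int_x^\infty e^{-2\int_x^yP}\Big(P\zeta^2-\frac{P_x}P(1+\zeta)\Big)(y)\,dy .
\]
Since $\int_x^\infty|P|e^{-2\int_x^y\Re P}dy\ls1$, the right side is a contraction on a ball $\|\zeta\|_\infty\le C\rho^{-1/2}$. The fixed point is holomorphic in $\om$, and it gives the formula for $Z$. Two decaying solutions have zero Wronskian, which proves uniqueness. Finally, differentiating the Riccati equation for $w_r/w$ gives $\dot Z=\int\dot Q\,w^2\,dr$ along the ray. Here $|\dot Q|\ls|\om|$ and $|w|\le\exp(-c\int_0^x(\rho+y)^{-1/2}dy)$, so $|\dot Z|\ls|\om|\rho^{1/2}$.
\end{proof}

For $\om>m$, \eqref{olver} identifies this solution with a multiple of $D^{1/2}u_I$. So $z_I=DZ-\frac12D_r$ at $r=\rho$. Normalize $\Im(\bar u_Iu_I')=1$, so that $|u_I|^{-2}=\Im z_I\approx(E+1/r)^{1/2}$. Then, for $s\ge s_I$,
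\begin{equation}\label{far}
|u_I(s)/u_I(s_I)|\le\Pi r^{1/4},\qquad|\dot z_I(s)|\le\Pi r^{1/2},
\end{equation}
and $|u_I|+|u_I'|\le\Pi$ at $s_I$. The bounds \eqref{far} also hold when $E\le-d_L$. Indeed, $V-\om^2\ge d_L/2$ for $s\ge s_I$, so $z_I\le-(d_L/2)^{1/2}$, and
\begin{equation}\label{zdot}
\dot z_I(s)=2\om\,u_I(s)^{-2}\int_s^\infty u_I^2\,ds' .
\end{equation}

\subsection{Pointwise bounds on the Green's function}

\begin{lemma}\label{Gbound}
For non-resonant $\om$ and $s,s'\le s_I$, we have $|G|\le\Pi\,(1+|s'|)$. The same bound holds for $G_B$.
\end{lemma}
\begin{proof}
\emph{Small frequencies.} Let $\om\le\om_0$, with $\om_0$ a small constant. Then $V>\om^2$ on $[s_H,\infty)$, so $|u_I|$ decreases there and $z_I(s_H)\le0$. At $\om=0$ we have $z_H(s_H)\approx\int_{-\infty}^{s_H}V\,ds\gtrsim1$. By Lemma~\ref{uH}(a), $\Re z_H(s_H)\gtrsim1$ for $\om\le\om_0$. Thus $|z_H-z_I|\gtrsim1+|z_I|$ at $s_H$. To the left of $s_H$, the Volterra equation with kernel $\om^{-1}\sin\om(s'-s)$ gives $|u_I(s)/u_I(s_H)|\ls(1+|z_I(s_H)|)(1+|s|)$. The claim follows.

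\emph{Other frequencies.} Let $\om\ge\om_0$. By \eqref{R},
\begin{equation}\label{G1}
|G(s,s')|\le\om^{-1}|u_H(s)||u_H(s')|,
\end{equation}
and likewise for $G_B$. This settles the case $L<L_0$, where the Volterra equation for $g$ bounds $u_H$ on $(-\infty,s_I]$. If $\om>m$, write $u_H=\beta_1\bar u_I+\beta_2u_I$. Then $|\beta_1|^2-|\beta_2|^2=\om$ and $|W(u_H,u_I)|=2|\beta_1|$, so
\begin{equation}\label{G2}
|G(s,s')|\le|u_I(s)||u_I(s')|,\qquad|G(s,s')|\le\om^{-1/2}|u_H(s_<)||u_I(s_>)| .
\end{equation}

Let $L\ge L_0$. By Lemma~\ref{pot}, the set $\{s>s_H:V>\om^2\}$ is an interval $(s_1,s_2)$; for $G_B$ we restrict it to $s<s_B$. If it is empty, put $s_1=s_2=s_I$. For $G$ we have $s_2\le s_I$ when $\om>m$, and $s_2=\infty$ when $\om<m$. For $G_B$ we have $s_2=s_B$.

Where $U=\om^2-V\ge0$, the quantity $\mathcal E=|u'|^2+(U+\La^{-4})|u|^2$ obeys
\[
|\mathcal E'|\le\Big(\frac{|U'|}{U+\La^{-4}}+\La^{-2}\Big)\mathcal E .
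\]
Now $U$ has at most three intervals of monotonicity, and $s_I-s_H\ls\La^2$. Therefore $|u_H|\le\Pi$ for $s\le s_1$ and, if $\om>m$, $|u_I|\le\Pi$ on $[s_2,s_I]$. By \eqref{G1} and \eqref{G2}, $|G|\le\Pi$ when neither argument lies in $(s_1,s_2)$.

On $(s_1,s_2)$ we have $|G(\cdot,s')|''\ge-\delta_{s'}$. The maximum principle gives
\[
|G(s,s')|\le|G(s_1,s')|+|G(s_2,s')|+s_I-s_H ,
\]
where the second term is zero if $s_2=\infty$, and also for $G_B$. Apply this in each variable in turn.
\end{proof}

\subsection{Proof of Proposition~\ref{nonres}}
Fix $s'\le0$ and let $\sigma=\min(s',s_H)$. On $[\sigma,s_I]$, $G$ is the Green's function for the Robin conditions $u'=z_Hu$ at $\sigma$ and $u'=z_Iu$ at $s_I$. Differentiating this boundary value problem gives
\[
\dot G(s,s')=2\om\int_\sigma^{s_I}G(s,x)G(x,s')\,dx-\dot z_H(\sigma)G(s,\sigma)G(\sigma,s')+\dot z_I(s_I)G(s,s_I)G(s_I,s').
\]
By Lemmas~\ref{uH}(a) and \ref{Gbound} and by \eqref{far}, this is bounded by $\Pi(1+|s'|)^3$. For $s<\sigma$ we use $G(s,s')=G(\sigma,s')u_H(s)/u_H(\sigma)$ and Lemma~\ref{uH}(a). For $s>s_I$ we use $G(s,s')=G(s_I,s')\exp\int_{s_I}^sz_I$ and \eqref{far}. Altogether,
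\[
|\rd_\om^j(e^{i\om p(s)}G)|\le\Pi\,(1+|s'|)^3r^{\frac14+\frac{3j}2}.
\]
We conclude by \eqref{f}. For $G_B$ the argument is the same on $[\sigma,s_B]$, with no boundary term at $s_B$ and no far region.\qed

\section{The frequencies close to $m$}\label{s4}

By \eqref{R}, for $\om\in\WW$ we can write
\begin{equation}\label{split}
\hp=\hp_0+b\,\RR,\qquad b=\frac i{2\om}e^{i\om p}u_H\,\fa(\om),\qquad\fa=\int u_Hf\,ds,\qquad\hp_0=\frac{ie^{i\om p}}{2\om}\int u_H(s_<)u_H^\sharp(s_>)f(s')\,ds'.
\end{equation}
The functions $\hp_0$, $b$ and $\fa$ are holomorphic for $|\Im\om|\le\kappa_+/4$, $\om\ne0$. As $s\to-\infty$, the growth $e^{\kappa_+|s|/2}$ of $e^{i\om p}u_H^\sharp$ is offset by the decay $e^{-3\kappa_+|s|/4}$ of $\int_{-\infty}^su_Hf$. So \eqref{f}, Lemma~\ref{uH} and Cauchy's estimate give, for $j=0,1$,
\begin{equation}\label{amp}
|\rd_\om^j\fa|\le e^{C\La},\qquad|\rd_\om^j\hp_0|+|\rd_\om^jb|\le e^{C(\La+\sqrt r+|E|^{1/2}r)}r^\La .
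\end{equation}

This section has two main results. The first is useful when $\eL t\le1$.

\begin{prop}\label{tunnel}
For $L\ge L_0$, $t\ge1$ and all $s$, we have $|\psi[\chi_L]|\ls\La^{-3}t^{-1}+e^{C\La}\eL\min(r,\La^2)^\La$.
\end{prop}

The second is an exact counterpart of the Green's formula in \cite[Theorem 5.1]{SV}. For a large constant $C_1$, let
\[
\mathcal S=\{\om:\ 0<|m-\om|<e^{-C_1\La},\ |\arg(m-\om)|<\pi/10\}.
\]

\begin{prop}\label{exact}
For every $L$ there are holomorphic functions $\RR_0,\TT,\Gamma$ on $\mathcal S$ such that, for real $\om\in\mathcal S$,
\begin{equation}\label{formula}
\RR=\RR_0+\frac{\TT e^{2\pi ik}}{1-\Gamma e^{2\pi ik}},\qquad|\TT|=1-|\Gamma|^2 .
\end{equation}
They satisfy $|\dot\RR_0|+|\dot\Gamma|+|\dot\TT/\TT|\le e^{C\La}$ on $\mathcal S$, with $C$ independent of $C_1$. In particular they extend to $\om=m$. Moreover, $\tau_L:=|\TT(m)|=e^{O(\La)}\eL$.
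\end{prop}

\subsection{The tunneling estimate}

\begin{proof}[Proof of Proposition~\ref{tunnel}]
For $s,s'\le s_B$ we have $G-G_B=u_H(s)u_H(s')u_H(s_B)^{-2}G(s_B,s_B)$. For $s'\le s_B\le s$ we have $G=u_H(s')u_H(s_B)^{-1}G(s,s_B)$. Hence
\[
\chi_L\hp=\chi_L\hp_B+h(\om)\,G(\om;\max(s,s_B),s_B),\qquad h=\chi_L\,e^{i\om p(s)}\frac{u_H(\min(s,s_B))}{u_H(s_B)^2}\,\fa .
\]
The first term contributes $O(\La^{-3}t^{-1})$ by Proposition~\ref{nonres}. Lemma~\ref{uH} gives $\|h\|_{C^1}\le e^{C\La}\eL\min(r,\La^2)^\La$. It therefore suffices to show, for $s_1,s_2\ge0$, that
\begin{equation}\label{spec}
\Big|\int e^{-i\om t}h(\om)G(\om;s_1,s_2)\,d\om\Big|\ls\|h\|_{C^1}.
\end{equation}
Since $V\gtrsim1$ on $[0,\infty)$, we have $|v(s_j)|\ls\|H^{1/2}v\|_{L^2}$ for all $v$. The spectral theorem then gives a measure $\varrho$ on $(0,\infty)$ with
\[
G(\om;s_1,s_2)=\int\frac{d\varrho(\lambda)}{\lambda^2-\om^2}\quad(\Im\om>0),\qquad\int\lambda^{-2}d|\varrho|\ls1 .
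\]
Let $\tilde h(x)=\int e^{i\om x}h\,d\om$. For $\eta>0$,
\[
\int\frac{e^{-i\om t}h(\om)\,d\om}{\lambda^2-(\om+i\eta)^2}=\int_0^\infty\frac{\sin\lambda x}\lambda e^{-\eta x}\tilde h(x-t)\,dx=-\int_0^\infty\frac{1-\cos\lambda x}{\lambda^2}\,\rd_x\big(e^{-\eta x}\tilde h(x-t)\big)dx .
\]
This is at most $2\lambda^{-2}(\|\rd_x\tilde h\|_{L^1}+\eta\|\tilde h\|_{L^1})$, and $\|\rd_x\tilde h\|_{L^1}\ls\|\om h\|_{H^1}\ls\|h\|_{C^1}$. Integrate against $\varrho$ and let $\eta\to0$, using the local boundedness of $G$. This proves \eqref{spec}.
\end{proof}

\subsection{The variation of the reflection coefficient}

\begin{lemma}\label{var}
For $K\gtrsim1$, the total variation of $\RR$ on $\{\om\in[m/2,m):\kappa\ge1/K\}$ is at most $e^{C\La}K$. If $\om\in[m/2,m)$, $\kappa\approx1/K$ and $K\gtrsim\La$, then $|\dot\RR|\le e^{CK\log(2+K)}$.
\end{lemma}
\begin{proof}
Take $u_I$ real, with $(u_I,u_I')(0)=(\sin\vartheta,\cos\vartheta)$. Then $\RR=-\bar Y/Y$, where $Y=u_H'(0)\sin\vartheta-u_H(0)\cos\vartheta$. By \eqref{flux}, $|\Im(\bar Y\rd_\vartheta Y)|=\om$. So $|Y|\ge e^{-C\La}$, and $|\dot\RR|\le e^{C\La}(1+|\dot\vartheta|)$.

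By \eqref{zdot}, $\dot\vartheta=-2\om\int_0^\infty u_I^2\,ds$. Thus $\vartheta$ is monotone. It lies in $\pi\mathbb Z$ exactly when $\om^2$ is a Dirichlet eigenvalue of $H$ on $(0,\infty)$. There $V\ge m^2-C/s$, and the Dirichlet eigenvalues of $-\rd_s^2-C/s$ are $-C^2/(4n^2)$. By the min-max principle, $H$ has $O(K)$ such eigenvalues below $m^2-K^{-2}$. This proves the first claim.

For the second, \eqref{up} gives $|u_I|\le e^{CK\log(2+K)}$ for $s\ge0$ and $r\le C'K^2$. For larger $r$ we have $V-\om^2\ge\kappa^2/2$, so $|u_I|$ decreases exponentially at a rate at least $\kappa/2$. This bounds $\dot\vartheta$.
\end{proof}

\subsection{The exact formula}

\begin{proof}[Proof of Proposition~\ref{exact}]
\emph{Step 1: the connection formula.} For $\om\in\mathcal S$, let $w_+$ be the solution from Lemma~\ref{ray}(ii), continued to the closed upper half of $\{|r|>r_+\}$. Let $u_+$ be the multiple of $D^{-1/2}w_+$ with $u_+(s_I)=1$. Put $z_+=u_+'(s_I)$ and $j=(z_+-z_+^\sharp)/2i$. Lemma~\ref{ray} gives $|z_+|\ls1$ and $|\dot z_+|\ls\La$, and $j\approx\La^{-1}$ for real $\om$.

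Let $\om$ be real. Apply \eqref{olver} to the equation in the variable $-r$. We obtain a solution $w_*$ with
\[
w_*\sim e^{\kappa r}(-r)^{-k},\qquad|\arg(-r)|\le\pi .
\]
By uniqueness, $w_*$ is real on the negative axis. Its continuation through the upper half-plane decays along the ray of Lemma~\ref{ray}, so it equals $c\,w_+$ for some $c\ne0$. On the positive axis, $e^{-i\pi k}c\,w_+\sim e^{\kappa r}r^{-k}$. Hence the solution $\Im(e^{-i\pi k}c\,w_+)$ is $o(e^{\kappa r}r^{-k})$, and it must be a multiple of $D^{1/2}u_I$. It is nonzero because $j\ne0$. Thus
\begin{equation}\label{stokes}
u_I\propto u_+-\Theta e^{2\pi ik}u_+^\sharp,\qquad\Theta=\bar c/c .
\end{equation}

\emph{Step 2: the factor $\Theta$.} Consider the transfer matrix of \eqref{Q} along the upper semicircle from $r_I$ to $-r_I$. It is entire in $\om$ and has determinant one. For $|E|\le\La^{-2}$ we have $|Q|\ls\La^{-2}$ on this path, which has length $O(\La^2)$. So the matrix has norm at most $e^{C\La}$. Consequently one of $w_+(-r_I)$ and $\rd_rw_+(-r_I)$, call it $X(\om)$, satisfies $|X(m)|\ge e^{-C\La}$. Also $|\dot X|\le e^{C\La}$, by Cauchy's estimate and the bound on $\dot Z$. For $C_1$ large, $X$ has no zeros in $\mathcal S$. Since $cX$ is real for real $\om$, we get $\Theta=X/X^\sharp$. This is holomorphic on $\mathcal S$, and $|\dot\Theta/\Theta|\le e^{C\La}$.

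\emph{Step 3: the coefficients.} Let $W_+=W(u_+,u_H)$ and $W_-=W(u_+^\sharp,u_H)$. Evaluating at $s_I$ and using \eqref{flux} gives $W_+W_+^\sharp-W_-W_-^\sharp=4\om j$. Insert \eqref{stokes} into $\RR=-W(u_I,u_H^\sharp)/W(u_I,u_H)$. This yields \eqref{formula} with
\[
\RR_0=-\frac{W_-^\sharp}{W_+},\qquad\Gamma=\Theta\frac{W_-}{W_+},\qquad\TT=\frac{4\om j\,\Theta}{W_+^2}.
\]
At $\om=m$ and $s=s_I$, the numbers $\Im z_+$ and $\Im z_H$ have opposite signs. So $|W_+|\ge j|u_H|$, while $|u_H'|\le|W_+|+|z_+u_H|$. Therefore
\[
|W_+(m)|=e^{O(\La)}(|u_H|+|u_H'|)(s_I)=e^{O(\La)}\eL^{-1/2}.
\]
The last step is trivial for $L<L_0$. For $L\ge L_0$ it uses Lemma~\ref{uH} at $s_B$, and \eqref{gron} with $y=C/\La$ on $[s_B,s_I]$. By Lemma~\ref{uH}(b), $|W_\pm|+|\dot W_\pm|\le e^{C\La}\eL^{-1/2}$ on $\mathcal S$. For $C_1$ large it follows that $|W_+|\approx|W_+(m)|$ and $|j|\approx\La^{-1}$ on $\mathcal S$, which gives the remaining claims.
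\end{proof}

\section{Inverse Fourier transform and resonance expansion}\label{s5}

The late-time behavior of each mode is governed by the single function
\[
J_L(t)=\int_{m/2}^me^{-i\om t}\RR(\om)\,d\om .
\]
We write $\|h\|_T^2=T^{-1}\int_T^{2T}|h|^2dt$. In this section we prove the next two propositions, for all $L$ and $t,T\ge1$.

\begin{prop}\label{reduce}
\begin{enumerate}[(a)]
\item Let $R\ge2$ and $\mathcal B=e^{C\La+C\sqrt R\log R}R^\La$. For $r\le R$, we have $|b(m,s)|\le\mathcal B$ and
\[
\big|\pi\psi(t,s)-\Re\big(b(m,s)J_L(t)\big)\big|\le\mathcal B\,t^{-1}.
\]
\item For all $s$, we have $|\psi[\chi_L^<]|\le e^{C\La}r^{1/2}t^{-1/2}\log(2+t)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{J}
\begin{enumerate}[(a)]
\item $\|J_L\|_T\le e^{C\La}(\eL^{1/6}T^{-5/6}+T^{-1})$.
\item $|J_L(t)|\ls_\delta e^{C\La}t^{-5/6+\delta}$ for every $\delta>\delta_0$.
\item There are constants $c_1\ne0$ and $c_2>0$ such that, for fixed $L$ and $t\to\infty$,
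\[
t^{5/6}J_L(t)=c_1\TT(m)e^{-imt}P_L(c_2t^{1/3})+o(1),\qquad P_L(y)=\sum_{q\ge1}\Gamma(m)^{q-1}q^{1/3}e^{iq^{2/3}y}.
\]
\item For $L\ge L_0$, we have $\limsup_{y\to\infty}|P_L(y)|\gtrsim\tau_L^{-4/3}$.
\end{enumerate}
\end{prop}

Part (c) is essentially the fixed-mode expansion of \cite{PSV}. We derive it again because we need the size of its coefficients.

\subsection{Dyadic frequency pieces}

Write $\chi_L^<=\sum_{K\in2^{\mathbb Z}}\varphi_K$, where $\varphi_K=\chi_L^<\varphi(K\kappa)$ and $\varphi\in C_c^\infty(\frac12,2)$. Only $K\gtrsim\La$ occur.

\begin{lemma}\label{dyad}
For all $s$ and $t\ge1$,
\[
|\psi[\varphi_K]|\le e^{CK\log(2+K)}t^{-1}\qquad\text{and}\qquad|\psi[\varphi_K]|\le e^{C\La}r^{1/2}\min(t^{-1/2},K^{-3/2}).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the region $s\le0$.} Let $h$ be $\varphi_K\hp(\cdot,s)$ with $s\le0$, or one of $\om\varphi_K\hp(\cdot,0)$ and $\varphi_K\hp'(\cdot,0)$. Its support has length $O(K^{-2})$. By \eqref{amp} and Lemmas~\ref{uH} and \ref{var},
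\[
|h|\le e^{C\La},\qquad\|\dot h\|_{L^1}\le e^{C\La}K,\qquad|\dot h|\le e^{CK\log(2+K)}.
\]
So $\check h(t)=\int e^{-i\om t}h\,d\om$ is bounded by $\mathcal A^2:=e^{C\La}\min(K/t,K^{-2})$. This implies both claims for $s\le0$.

\emph{Step 2: the trapped energy.} For $s\ge0$, the function $v=\psi[\varphi_K]$ solves $(\rd_t^2+H)v=0$. Its energy on $(0,\infty)$ tends to $0$ as $t\to\infty$. This is the Riemann--Lebesgue lemma, since $\varphi_K\hp$ is continuous and compactly supported in $\om$ with values in $H^2(0,\infty)$. The energy identity gives
\[
\|v(t)\|_{H^1(0,\infty)}^2\ls\int_t^\infty\big(|\rd_tv|^2+|v'|^2\big)(t',0)\,dt' .
\]
The bound $\int_t^\infty|\check h|^2\ls t^{-2}\|\dot h\|_{L^2}^2$ and the Sobolev inequality now give the first claim. By Plancherel's theorem we also have $\int|\check h|^2\le e^{C\La}K^{-2}$ and
\[
\int_t^\infty|\check h|^2\ls t\int_0^{2/t}\|h(\cdot+y)-h\|_{L^2}^2\,dy\ls t^{-1}\|h\|_{L^\infty}\|\dot h\|_{L^1}.
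\]
Hence $\|v\|_{H^1(0,\infty)}\le\mathcal A$, after increasing $C$. The same argument with the multiplier $K^2E\varphi_K$ shows that $g=\psi[E\varphi_K]$ has $\|g\|_{L^2(0,\infty)}\le K^{-2}\mathcal A$. Note that $v''+Uv=-g$, where $U=m^2-V$.

\emph{Step 3: from energy to pointwise bounds.} It remains to show that
\begin{equation}\label{bern}
|v(s)|\le|v(0)|+e^{C\La}(r/K)^{1/2}\mathcal A,\qquad s\ge0 .
\end{equation}
If $s\ge K$ or $K\le s_I$, this follows from the Sobolev inequality. Otherwise let $\mathcal N^2=|v|^2+|v'|^2/U$ on $[s_I,2K]$. There $U\approx1/r$ is decreasing, so $\mathcal N'\ge-|g|U^{-1/2}$. The integral of $|g|U^{-1/2}$ over this interval is $O(\mathcal A/K)$.

On $[K,2K]$ we have $\|v''\|_{L^2}\ls\mathcal A/K$. Interpolation gives $\|v'\|_{L^2}^2\ls\mathcal A^2/K$ there, and so $\int_K^{2K}\mathcal N^2\ls\mathcal A^2$. It follows that $\mathcal N\ls K^{-1/2}\mathcal A$ on $[s_I,K]$.

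By \eqref{gron} and Duhamel's formula, $|v|\le e^{C\La}K^{-1/2}\mathcal A$ on $[s_B,s_I]$ if $L\ge L_0$, and on $[0,s_I]$ if $L<L_0$. On $[0,s_B]$ we have $U\le0$, so $|v|''\ge-|g|$. Thus $|v|\le|v(0)|+|v(s_B)|+s_B^{3/2}\|g\|_{L^2}$ there. This proves \eqref{bern}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Part (b) is the sum over $K$ of the second bound in Lemma~\ref{dyad}.

For (a), we discard $\psi[1-\chi_L^<]$ by \eqref{easy}, and the pieces with $K\le\sqrt R$ by the first bound in Lemma~\ref{dyad}. The remaining cutoff $\tilde\chi=\sum_{K>\sqrt R}\varphi_K$ equals $1$ just below $m$. It is supported where $\kappa\le2R^{-1/2}$, and its derivative is $O(\La^2+R)$. By \eqref{amp}, $\tilde\chi\hp_0$ and $\tilde\chi b$ have norm at most $\mathcal B$ in $C^1[m/2,m]$. In particular, $|\tilde\chi b-b(m,s)|\ls\kappa^2\mathcal B$. By Lemma~\ref{var},
\[
\tilde\chi\hp-b(m,s)\RR=\tilde\chi\hp_0+\big(\tilde\chi b-b(m,s)\big)\RR
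\]
has supremum and total variation on $[m/2,m)$ at most $e^{C\La}\mathcal B\,(1+\sum_{K\gtrsim1}K^{-2}\cdot K)$. The dyadic sum converges, and an integration by parts concludes the proof.
\end{proof}

\subsection{The resonance expansion}

Let $c_0=M^2m^3/2$, so that $k=c_0^{1/2}(m-\om)^{-1/2}\,(1+O(|m-\om|))$ on $\mathcal S$.

\begin{lemma}\label{res}
Let $L\ge L_0$. There are an integer $1\ll n_0\le e^{C\La}$ and real functions $\lambda,\gamma$ on $[n_0,\infty)$ with
\begin{equation}\label{lam}
\lambda^{(j+1)}(x)=2c_0\Big(\frac{d^j}{dx^j}x^{-3}\Big)\big(1+O_j(x^{-1})\big)\ \ (j\ge0),\qquad\gamma\approx\tau_Lx^{-3},\qquad|\rd_x\gamma|\ls\tau_Lx^{-4},
\end{equation}
such that
\[
J_L(t)=\frac{2c_0\TT(m)}{\Gamma(m)}\sum_{n\ge n_0}n^{-3}e^{-i\lambda(n)t-\gamma(n)t}+O(e^{C\La}t^{-1}).
\]
\end{lemma}
\begin{proof}
Here $o(1)$ denotes a quantity that is small once $L_0$ and $C_1$ are large. By Proposition~\ref{exact}, $1-\Gamma\Gamma^\sharp=(\TT\TT^\sharp)^{1/2}=\tau_L(1+o(1))$ on $\mathcal S$, and $\Gamma$ has a bounded logarithm there. Put
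\[
\nu=k+\frac{\log\Gamma}{2\pi i},\qquad\text{so that}\qquad\nu-\nu^\sharp=2i\eta,\quad\eta=-\frac{\log(\Gamma\Gamma^\sharp)}{4\pi}=\frac{\tau_L}{4\pi}(1+o(1)).
\]
In the variable $\xi=(c_0/(m-\om))^{1/2}$, we have $\nu=\xi+O(1)$ on a truncated sector $|\arg\xi|<\pi/20$. By Rouch\'e's theorem, $\om\mapsto\nu$ has a holomorphic inverse $\Omega$ on $\{|\arg\nu|<\pi/25,\ |\nu|>n_0/4\}$, with $n_0\approx e^{C_1\La/2}$, and
\[
\Omega(\nu)=m-c_0\nu^{-2}+O(|\nu|^{-3}).
\]
On a smaller sector, $\Omega^\sharp$ inverts $\nu^\sharp$. Hence $\Omega^\sharp(x)=\Omega(x+2i\eta)$, with $\eta$ evaluated at $\Omega^\sharp(x)$. Set $\lambda=(\Omega+\Omega^\sharp)/2$ and $\gamma=(\Omega^\sharp-\Omega)/2i$. Then $\gamma=\frac{c_0\tau_L}{2\pi}x^{-3}(1+o(1))$ on that sector, and Cauchy's estimate gives \eqref{lam}.

Let $\om_*\in\mathcal S$ be real with $\Re\nu(\om_*)=n_0-\frac12$. The interval $[m/2,\om_*]$ contributes $O(e^{C\La}/t)$ to $J_L$ by Lemma~\ref{var}. So does the term $\RR_0$ on $[\om_*,m]$. What remains is
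\[
\int\frac\TT\Gamma(\Omega(\nu))\,\frac{e^{2\pi i\nu}}{1-e^{2\pi i\nu}}\,e^{-i\Omega(\nu)t}\,\rd_\nu\Omega\,d\nu,
\]
taken along a path from $\nu(\om_*)$ to $\infty$ on which $\Im\nu=\eta>0$. We move it to the path that goes vertically down to $n_0-\frac12$ and then follows the direction $e^{-i\pi/40}$.

Since $\Re\,\rd_\nu\Omega\gtrsim|\nu|^{-3}$, we have $\Im\Omega\le0$ between the two paths. The second fraction is bounded on the new path and on the segments $\Re\nu=n+\frac12$. These segments contribute $O(n^{-2})$, which tends to zero. At arclength $y$ on the new path, $\Im\Omega\le-cy(n_0+y)^{-3}$. So the new path contributes at most
\[
C\int_0^\infty e^{-cty(n_0+y)^{-3}}(n_0+y)^{-3}dy\ls t^{-1}.
\]
The poles at the integers contribute $\sum_{n\ge n_0}(\TT/\Gamma)(\Omega(n))\,\rd_\nu\Omega(n)\,e^{-i\Omega(n)t}$. The $n$th coefficient equals $2c_0\TT(m)\Gamma(m)^{-1}n^{-3}(1+O(e^{C\La}/n))$. Since $\sum_n\tau_Ln^{-4}e^{-c\tau_Lt/n^3}\ls t^{-1}$, the lemma follows.
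\end{proof}

\begin{proof}[Proof of Proposition~\ref{J}(a) and (b)]
For $L<L_0$ both follow from part (c), proved below. Let $L\ge L_0$. Split the sum in Lemma~\ref{res} into blocks $S_K$ with $K\le n<2K$, where $K=2^in_0$. The weight $n^{-3}e^{-\gamma(n)t}$ has supremum and variation $O(K^{-3}e^{-c\tau_Lt/K^3})$ on a block. Let $t\in[T,2T]$. By partial summation and Lemma~\ref{NT}, the blocks with $K^3\ge C_2T$ contribute at most
\[
C\tau_L\sum_K\min(T^{-1},K^{-2})\ls\tau_LT^{-1}\log(2+T)\ls\tau_L^{1/6}T^{-5/6}.
\]
The other blocks contribute at most $C_\delta\,t^{1/6+\delta}\sum_K\tau_LK^{-3}e^{-c\tau_Lt/K^3}\ls_\delta t^{-5/6+\delta}$. This proves (b).

For (a), let $K^3\le C_2T$ and take $w\in C_c^\infty(\frac12,3)$ with $w\ge\mathbf 1_{[1,2]}$. For $n,n'$ in the block, $T|\lambda(n)-\lambda(n')|\gtrsim|n-n'|$. Two integrations by parts give
\[
\Big|\frac1T\int w(t/T)\,e^{-i(\lambda(n)-\lambda(n'))t-(\gamma(n)+\gamma(n'))t}\,dt\Big|\ls\frac{e^{-c\tau_LT/K^3}}{1+|n-n'|^2}.
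\]
Hence $\|S_K\|_T\ls K^{-5/2}e^{-c\tau_LT/K^3}$, and $\tau_L\sum_K\|S_K\|_T\ls\tau_L(\tau_LT)^{-5/6}$.
\end{proof}

\subsection{Stationary phase and large values}

\begin{proof}[Proof of Proposition~\ref{J}(c)]
Here constants may depend on $L$. Expand \eqref{formula} in a geometric series and put $x=m-\om$. Up to $O(1/t)$, for a small $x_0>0$,
\[
J_L=e^{-imt}\sum_{q\ge1}\int_0^{x_0}h_q(x)e^{i\Phi_q(x)}dx,\qquad\Phi_q=xt+2\pi q\sqrt{c_0/x},\qquad h_q=\TT\Gamma^{q-1}e^{2\pi iq(k-\sqrt{c_0/x})}.
\]
We have $|h_q|+x^{1/2}|\rd_xh_q|\ls\theta^q$ for some $\theta<1$. Let $x_q=(\pi q\sqrt{c_0}/t)^{2/3}$, so that $\Phi_q(x_qy)=tx_q(y+2y^{-1/2})$.

Apply van der Corput's lemma \cite[Chapter VIII]{Stein}, with the second derivative for $y\le2$ and the first for $y\ge2$. It gives $|\int_Ie^{i\Phi_q}|\ls q^{1/3}t^{-5/6}$ for every interval $I$. So the $q$th term is $O(q^{1/3}\theta^qt^{-5/6})$, and by dominated convergence it suffices to treat a fixed $q$.

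The function $h_q-h_q(0)$ has variation $O(x_q^{1/2})$ on $(0,2x_q)$, and $\rd_x\Phi_q\gtrsim t$ for $x\ge2x_q$. It therefore contributes $o(t^{-5/6})$. Stationary phase at $y=1$ gives
\[
\int_0^{x_0}e^{i\Phi_q}dx=e^{i\pi/4}\Big(\frac{4\pi x_q}{3t}\Big)^{1/2}e^{3itx_q}+O(t^{-1}).
\]
This is the claim, with $c_1=e^{i\pi/4}(4\pi/3)^{1/2}(\pi^2c_0)^{1/6}$ and $c_2=\frac32m(2\pi M)^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{J}(d)]
Let $a_q$ be the coefficients of $P_L$. Write $q=dj^3$ with $d$ cube-free. Then
\[
P_L(y)=\sum_dF_d(d^{2/3}y),\qquad F_d(\theta)=\sum_{j\ge1}a_{dj^3}e^{ij^2\theta},
\]
with absolute convergence. Averaging $\Re F_d$ against $1+\cos(\theta+\arg a_d)$ shows that $\max\Re F_d\ge|a_d|/2$.

By Besicovitch's theorem \cite{Bes}, the cube roots of distinct cube-free integers are linearly independent over $\mathbb Q$. So are the numbers $d^{2/3}$, because the cube-free parts of the $d^2$ are distinct. Kronecker's theorem therefore gives
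\[
\limsup_{y\to\infty}\Re P_L(y)=\sum_d\max\Re F_d\ge\frac12\sum_d(1-\tau_L)^{(d-1)/2}d^{1/3}\gtrsim\tau_L^{-4/3}.
\]
The last step uses that the cube-free integers have positive density.
\end{proof}

\section{Proof of the main theorems}\label{s6}

\subsection{The upper bounds}

Bounded times are covered by finite-time energy estimates, so let $t,T\ge20$. Call a mode \emph{high} at time $t$ if $L\ge L_0$ and $\eL t\le1$, and \emph{low} otherwise. Low modes have $\eL t\gtrsim1$. The smallest value $\La_t$ of $\La$ among the high modes satisfies $\La_t\ls\log t/\log\log t$. By \eqref{easy} and Proposition~\ref{tunnel}, every mode with $L\ge L_0$ obeys
\begin{equation}\label{high}
|\psi|\ls\La^{-3}\min\big(r^{7/4}t^{-1},\,r\,t^{-1/2}\big)+e^{C\La}\eL\min(r,\La^2)^\La .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}, Statement I]
By \eqref{easy} and Proposition~\ref{reduce}(b), the low modes contribute at most $e^{C\La_t}t^{-1/2}\log t$ to $\phi$. By \eqref{high}, the high modes contribute at most
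\[
Ct^{-1/2}+\sum_{\La\ge\La_t}e^{C\La}\La^{-2\La}\ls t^{-1/2}+e^{C\La_t}\La_t^{-2\La_t}\ls e^{C\La_t}t^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, Statement II]
Use \eqref{high} for the modes that are high at time $T$, and Propositions~\ref{reduce}(a) and \ref{J}(a) for the others. Since $0<\alpha\le\frac56$, in both cases
\[
\Big\|\sup_{r\le R}|\psi|\Big\|_T\ls\La^{-3}R^{7/4}T^{-1}+e^{C\La+C\sqrt R\log R}R^\La\,\eL(\eL T)^{-\alpha}.
\]
Let $\theta=4-4\alpha<2$. From $(y/\La)^\La\le e^y$ we get $\sum_\La(CR)^\La\La^{-\theta\La}\le\exp(C_\alpha R^{1/\theta})$. This also absorbs $e^{C\sqrt R\log R}$, because $1/\theta>\frac12$. Summing over the modes gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{A}]
The bound in Statement I is the case $\alpha=\frac56$ just proved. For Statement III, fix $R$. By \eqref{high} and $\eL\le\eL^{1/6}t^{-5/6}$, the high modes contribute $O_R(t^{-5/6})$. By Propositions~\ref{reduce}(a) and \ref{J}(b), the low modes contribute $O_\delta(e^{C_R\La_t}t^{-5/6+\delta})$ for any $\delta>\delta_0$. This suffices, since $e^{C_R\La_t}=t^{o(1)}$.

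Derivatives along $\rd_{t^*}$ and the rotations are handled by commutation. For radial derivatives we use the red-shift effect \cite{DR}. In ingoing coordinates $(v,r)$, the function $\Psi=r\phi$ solves
\[
(2\rd_v+D\rd_r+D_r)\rd_r\Psi=(m^2+r^{-1}D_r-r^{-2}\Delta_{\mathbb S^2})\Psi .
\]
So $(2\rd_v+D\rd_r+jD_r)\rd_r^j\Psi$ involves at most $j-1$ radial derivatives of $\Psi$ and $\Delta_{\mathbb S^2}\Psi$. On $[r_+,R]$ we have $D_r\ge c_R>0$, and outgoing rays followed backwards stay in this region. Hence $\sup_{r\le R}|\rd_r^j\Psi|$ is bounded by an exponentially decaying data term plus the convolution of $e^{-ct}$ with terms of lower radial order. Both the pointwise and the mean-square bounds follow by induction on $j$.
\end{proof}

\subsection{Generic data}

Let $\fa_L$ be the value of $\fa(m)$ for the mode $(L,0)$. It is a continuous real-linear functional on $\mathcal X$.

\begin{lemma}\label{gen}
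For $C_*$ large, the set $\mathcal G$ of data with $|\fa_L|>e^{-C_*\La}$ for infinitely many $L$ is a dense $G_\delta$ in $\mathcal X$.
\end{lemma}
\begin{proof}
The set is a $G_\delta$ by continuity. For data with $\phi_0=0$ supported away from the horizon, integrating by parts in $\fa_L=\iint e^{imt}u_HF\,dt\,ds$, with $t$ the static time, gives
\[
\fa_L=\int(1-p'^2)\,e^{-imp}u_H(m,s)\,\rd_{t^*}\psi_{L0}\big|_{t^*=0}\,ds .
\]
Fix a nonzero bump function $\beta\ge0$ supported in $r_+<r<R_0$. Let $h_L$ be whichever of the real and imaginary parts of $e^{-imp}u_H(m,\cdot)$ has the larger norm in $L^2((1-p'^2)\beta\,ds)$. Prescribe $\rd_{t^*}\psi_{L0}=e^{-C'\La}\beta h_L$ for all $L$.

By Lemma~\ref{uH} and \eqref{ode}, this defines an element $X_0\in\mathcal X$ if $C'$ is large. By \eqref{flux}, $|u_H|\ge e^{-C\La}$ on the support of $\beta$. So $e^{C_*\La}|\fa_L(X_0)|\to\infty$ for $C_*$ large. If $X\notin\mathcal G$, then $X+\epsilon X_0\in\mathcal G$ for every $\epsilon\ne0$. Thus $\mathcal G$ is dense.
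\end{proof}

\subsection{The lower bounds}

Let the data lie in $\mathcal G$. Let $\psi=\psi_{L0}$, where $L$ is large and $|\fa_L|>e^{-C_*\La}$. Constants may now depend on the data. Note that $|\psi|\ls r\sup_{\mathbb S^2}|\phi|$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{A}]
Fix $r\ge r_+$; the horizon is the limit $s\to-\infty$. By Lemma~\ref{uH} and \eqref{flux}, $|b(m,s)|\ge e^{-C_r\La}$. Propositions~\ref{reduce}(a) and \ref{J}(c) give
\begin{equation}\label{fixed}
\pi t^{5/6}\psi=\Re\big(c_1b(m,s)\TT(m)e^{-imt}P_L(c_2t^{1/3})\big)+o(1).
\end{equation}
The frequencies $q^{2/3}$ are distinct, so the mean of the square of \eqref{fixed} over $[T,2T]$ tends to $\frac12|c_1b(m,s)\TT(m)|^2\sum|a_q|^2>0$. This completes Statement I.

Over one period of $e^{-imt}$, the function $P_L(c_2t^{1/3})$ varies by $o(1)$. So Proposition~\ref{J}(d) gives
\[
\limsup_{t\to\infty}t^{5/6}|\psi|\ge e^{-C_r\La}\tau_L^{-1/3}\ge e^{-C_r'\La}\La^{4\La/3}.
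\]
Letting $L\to\infty$ proves Statement II.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, Statement III]
The inequality $\le$ in \eqref{profile} follows from Statement I, and from Statement II applied with any $\alpha\in(\frac12,\frac56]$ such that $a<4-4\alpha$. By Theorem~\ref{A}, the left side of \eqref{profile} is at least $-\frac56$. It is also nondecreasing in $a$. It therefore suffices to show the following: if $0<a<2$, $\frac12<\alpha<1$ and $\MM(T,(\log T)^a)\ls T^{-\alpha}$ for large $T$, then $a\le4-4\alpha$.

Take $r=\La^a$, so that $0\le s\le s_B$ for large $L$. For every $T>0$,
\[
\int_T^{2T}|\chi\psi|^2(t,s)\,dt\le e^{C\La}T^{1-2\alpha}.
\]
For $T\ge e^\La$ this is the hypothesis, and for $T\le e^\La$ it follows from the boundedness of $\phi$. By Plancherel's theorem and a dyadic summation, for every $h>0$,
\begin{equation}\label{mod}
\|\hp(\cdot+h,s)-\hp(\cdot,s)\|_{L^2}^2\ls\int\min(1,ht)^2|\chi\psi|^2dt\le e^{C\La}h^{2\alpha-1}.
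\end{equation}

We compare this with the effect of one resonance. Let $\nu$ be as in the proof of Lemma~\ref{res}. By \eqref{amp}, we can choose an integer $n_0\le n\le e^{C\La}$ such that $|\fa(\om)|\ge\frac12|\fa_L|$ on the real interval where $|\Re\nu-n|\le\frac12$. On this interval, Lemma~\ref{uH}(c) and \eqref{formula} give
\[
|b|\ge e^{-C\La}r^\La,\qquad\rd_\om\Re\nu\approx n^3,\qquad|\RR-\RR_0|=\frac{|\TT|}{|1-e^{2\pi i\nu}|}\approx\frac{\tau_L}{\tau_L+|\Re\nu-n|}.
\]
Let $h=C_3\tau_Ln^{-3}=e^{O(\La)}\eL$, with $C_3$ a large constant. If $|\Re\nu(\om)-n|\le\tau_L$, then $\RR-\RR_0$ changes by at least a fixed $c>0$ between $\om$ and $\om+h$. Such $\om$ fill an interval of length $\gtrsim h$. The changes of $\hp_0$, $b$ and $\RR_0$ affect \eqref{split} by at most $e^{C\La}r^\La h$, which is negligible for large $L$. So the left side of \eqref{mod} is at least $e^{-C\La}r^{2\La}h$. We conclude that
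\[
\La^{2a\La}\le e^{C\La}h^{2\alpha-2}\le e^{C'\La}\La^{8(1-\alpha)\La}
\]
for infinitely many $\La$. Hence $a\le4-4\alpha$.
\end{proof}

\appendix
\section{Exponent pairs}\label{app}

A pair $(\mathsf p,\mathsf q)$ is an \emph{exponent pair} if, for every $\sigma>0$, there are $j_0$ and $c>0$ with the following property. Let $I\subset[K,2K]$ be an interval and $y\ge K^\sigma$. Suppose that $|\Phi^{(j+1)}-(yx^{-\sigma})^{(j)}|\le c\,|(yx^{-\sigma})^{(j)}|$ on $I$ for $0\le j\le j_0$. Then
\[
\Big|\sum_{n\in I}e^{2\pi i\Phi(n)}\Big|\ls(yK^{-\sigma})^{\mathsf p}K^{\mathsf q}.
\]
The set of exponent pairs is convex, and it is preserved by $(\mathsf p,\mathsf q)\mapsto(\mathsf q-\frac12,\mathsf p+\frac12)$; see \cite{GK}. By \cite[Lemma 1.1]{TY},
\[
\Big(\frac{4742}{38463}+\epsilon,\frac{35731}{51284}+\epsilon\Big)\qquad\text{and}\qquad\Big(\frac{18}{199}+\epsilon,\frac{593}{796}+\epsilon\Big)
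\]
are exponent pairs for small $\epsilon>0$. Their combination with weights $\frac{4423245}{5436752}$ and $\frac{1013507}{5436752}$ is $(3\delta_0+\epsilon,\frac23+\delta_0+\epsilon)$. Hence $(\frac16+\delta,\frac12+3\delta)$ is an exponent pair for every $\delta$ slightly larger than $\delta_0$. The recent pairs of \cite[Corollary 1.2]{Wang} lie near $(0,1)$ and do not lower this value.

\begin{lemma}\label{NT}
Let $\lambda$ be as in \eqref{lam}, $K\ge n_0$, $I\subset[K,2K]$ an interval, $t\in[T,2T]$ and $\delta>\delta_0$. For a large constant $C_2$, the sum $\sum_{n\in I}e^{-i\lambda(n)t}$ is $O_\delta(t^{1/6+\delta})$ if $K^3\le C_2T$, and $O(K^3/t)$ if $K^3\ge C_2T$.
\end{lemma}
\begin{proof}
Take $\Phi=t\lambda/2\pi$, $y=c_0t/\pi$ and $\sigma=3$, and conjugate the sum. Suppose first that $K^3\le y$. If $K$ exceeds a constant depending on $\delta$, then \eqref{lam} allows us to apply the pair above. It gives the bound $(t/K^3)^{1/6+\delta}K^{1/2+3\delta}=t^{1/6+\delta}$. For smaller $K$ the trivial bound suffices.

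If $y\le K^3\le C_2T$, then $|\Phi''|\approx1/K$, and the second derivative test \cite[Theorem 2.2]{GK} gives $O(K^{1/2})=O(t^{1/6})$. If $K^3\ge C_2T$, then $\Phi'$ is monotone, comparable to $t/K^3$, and at most $\frac12$. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $O(K^3/t)$.
\end{proof}

\end{document}
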